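\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Pro}{Proposition}
\newtheorem*{Toom}{Toom's theorem}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Lip}{\mathrm{Lip}}

\title{\bf Coupled Map Lattices below H\"older Regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the SRB measure of weakly coupled expanding circle maps on $\Z^d$, and prove that it is attracting and mixing in space and time, without assuming that the local map has a H\"older derivative. The relevant modulus of continuity is $|\log r|^{-1-d/2}$. For smaller moduli, weak coupling implies loss of memory. For larger ones, and $d\ge2$, we construct phase transitions at arbitrarily weak coupling.
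\end{abstract}

\section{Introduction.}

An expanding circle map with H\"older derivative has an absolutely continuous invariant measure that attracts every smooth density. H\"older continuity is more than one needs for this. It is enough that the modulus of continuity $\omega$ of the derivative satisfy the Dini condition $\int_0^1\omega(r)\,dr/r<\infty$, and the rate of mixing can then be bounded in terms of $\omega$ \cite{BFG,FJ}.

The rigorous study of infinite lattices of weakly coupled maps began with Bunimovich and Sinai \cite{BS}. Bricmont and Kupiainen \cite{BK} treated $C^{1+\delta}$ maps on $\Z^d$ with exponentially decaying coupling. They obtained an SRB measure that attracts all regular initial measures and is exponentially mixing. Their proof represents this measure by a Gibbs state in $d+1$ dimensions, and H\"older continuity is what makes the interaction decay exponentially. If instead $\omega(r)=|\log r|^{-\alpha}$, the terms of diameter about $N$ have size $N^{-\alpha}$ and involve $N^{d+1}$ spins. The natural bound on the interaction is then not even summable, unless $\alpha>d+1$.

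We determine how much regularity is needed. The answer depends on the dimension, and it is neither $\alpha>1$ nor $\alpha>d+1$. The theorem of \cite{BK} remains true, with polynomial rates, for
\[
\alpha>1+d/2 .
\]
For $d\geq 2$ and $\alpha<1+d/2$, no condition on the coupling strength in terms of $\omega$ excludes phase transitions. In particular the Dini condition is not sufficient.

The exponent can be understood as follows. The oscillations of the derivative on the scale $e^{-N}$ become visible after about $N$ steps, and in that time a disturbance travels a distance of order $N$. Suppose that we erase these oscillations in a cube of side $N$ during $N$ steps. The contributions of the $N$ times may add up, but those of the $N^d$ sites add in quadrature. The law of the system therefore changes by $N^{1+d/2}\omega(e^{-N})$. When this is small, loss of memory passes from one scale to the next. When it is large, a weak coupling can detect the effect and feed it back.

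Section 2 describes the model and states the two theorems. In Section 3 we introduce smoothed random versions of the dynamics and prove, by induction on the scale, that they lose memory. Section 4 deduces the main theorem. Section 5 constructs the phase transitions. An estimate for a single site is proved in the Appendix.

\section{Coupled map lattices.}

\subsection{The model}

Let $\T=\mathbb R/\Z$, with distance $|x-y|$. The phase space is $\mathcal M=\T^{\Z^d}$, $d\ge1$, with the product topology and the product Lebesgue measure $\Leb$. On $\Z^d$ we use the maximum norm, and $Q(z,r)=\{i:|i-z|\le r\}$.

The local map $F:\T\to\T$ has a $C^1$ lift $f$ with
\begin{equation}\label{f}
f(x+1)=f(x)+k,\qquad f'\ge\lambda^{-1}>1,\qquad |f'(x)-f'(y)|\le\omega(|x-y|).
\end{equation}
We write $\F$ for $F$ acting on every coordinate. The coupling is as in \cite{BK}. It is a continuous map $A:\mathcal M\to\mathcal M$ whose components have lifts $a_i$, $C^1$ in each variable, with
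\begin{align}
|\partial_ja_i-\delta_{ij}|&\le\epsilon e^{-\beta|i-j|},\label{A1}\\
|\partial_ja_i(x)-\partial_ja_i(y)|&\le\epsilon\sum_le^{-\beta(|i-j|+|i-l|)}|x_l-y_l|^\delta .\label{A2}
\end{align}
Here $\beta>0$ and $0<\delta\le1$. We do not require translation invariance. The dynamics is $T=A\circ\F$.

We always assume that, on $(0,1]$,
\begin{equation}\label{norm}
\omega\text{ is nondecreasing},\quad r^{-\delta/4}\omega(r)\text{ is nonincreasing},\quad\omega(1)\ge1 .
\end{equation}
This costs nothing in Theorem \ref{main}. A nondecreasing $\omega$ can be replaced by the larger of $r^{\delta/4}$ and $\sup_{r\le s\le1}(r/s)^{\delta/4}\omega(s)$, which satisfies (\ref{norm}) and inherits each hypothesis of that theorem.

Maps and Markov kernels act on measures from the right, so $\nu T^t$ is the law at time $t$. We put $\|\nu-\nu'\|=\sup_E|\nu(E)-\nu'(E)|$, and write $\|\nu-\nu'\|_\Lambda$ for the same distance between the marginals on $\T^\Lambda$. The following notions are those of \cite{BK}.

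\begin{Def}
An \emph{SRB measure} is a $T$-invariant probability measure whose finite dimensional marginals are absolutely continuous.
\end{Def}

\begin{Def}
A probability measure $\nu$ is \emph{regular} if its finite dimensional marginals have densities $h_\Lambda$ with
$|\log h_\Lambda(x)-\log h_\Lambda(y)|\le C_\nu\sum_{i\in\Lambda}|x_i-y_i|^\delta$,
where $C_\nu$ does not depend on $\Lambda$.
\end{Def}

For $H$ depending on finitely many variables, $\|H\|_\delta$ is $\|H\|_\infty$ plus the least $C$ such that $|H(x)-H(y)|\le C\sum_i|x_i-y_i|^\delta$.

\subsection{The main results}

\begin{Th}\label{main}
Assume that
\begin{equation}\label{small}
\lim_{r\to0}\omega(r)|\log r|^{1+d/2}=0 .
\end{equation}
There are $\epsilon_0,\gamma>0$ and a function $\eta(t)\to0$, depending only on $d,k,\lambda,\omega,\beta,\delta$, such that the following holds for $\epsilon\le\epsilon_0$.

\emph{(a)} If $\nu,\nu'$ are regular, then for all $z$ and all $t\ge t_0(\nu,\nu')$,
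\[
\|\nu T^t-\nu'T^t\|_{Q(z,\gamma t)}\le\eta(t).
\]

\emph{(b)} Suppose that
\begin{equation}\label{dini}
\int_0^1\omega(r)\,|\log r|^{d/2}\,\frac{dr}r<\infty ,
\end{equation}
which implies (\ref{small}). Then $T$ has an SRB measure $\mu$, translation invariant if $A$ is, such that for every regular $\nu$, all $z$ and all $t\ge t_0(\nu)$,
\[
\|\nu T^t-\mu\|_{Q(z,\gamma t)}\le\eta(t).
\]
If $G$ and $H$ depend on the variables in finite sets $B$ and $D$, and $\mathrm{diam}\,B\le\gamma\,(t+d(B,D))$, then
\begin{equation}\label{mix}
\Big|\int G\circ T^t\,H\,d\mu-\int G\,d\mu\int H\,d\mu\Big|\le\|G\|_\infty\|H\|_\delta\;\eta\big(t+d(B,D)\big).
\end{equation}

\emph{(c)} If $\omega(r)=O(|\log r|^{-\alpha})$ with $\alpha>1+d/2$, then (b) holds with $\eta(t)=O(t^{1+d/2-\alpha})$.
\end{Th}

The order of magnitude in (\ref{small}) cannot be improved when $d\ge2$.

\begin{Th}\label{sharp}
Let $d\ge2$ and $\limsup_{r\to0}\omega(r)|\log r|^{1+d/2}=\infty$. For every $\beta,\epsilon>0$ there are a map $F$ satisfying (\ref{f}) with $k=2$, $\lambda=2/3$, and a smooth translation invariant coupling of finite range satisfying (\ref{A1}), (\ref{A2}), with the following property. There are regular measures $\nu_0,\nu_1$ and a continuous local function $G$ such that
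\[
\int G\,d(\nu_0T^t)\le\tfrac13,\qquad\int G\,d(\nu_1T^t)\ge\tfrac23\qquad\text{for all }t\ge0 .
\]
Moreover $T$ has two distinct regular, translation invariant SRB measures.
\end{Th}

\begin{Rem}
For H\"older $f'$, part (b) with weak convergence and exponential mixing is Theorem 3 of \cite{BK}. We do not reprove the exponential rate. Later work has extended that theorem in other directions. Hyperbolic maps and general H\"older potentials are treated in \cite{JP,GH}. For analytic maps one has spectral information \cite{BDIJK}, and summable couplings are allowed \cite{Ru}. Piecewise smooth maps are handled with measures of bounded variation \cite{KK,KL}. To our knowledge, no earlier result on infinite lattices covers a derivative that is neither H\"older nor of bounded variation. The results on SRB measures under the Dini condition \cite{Bo,DGT} concern finite dimensional systems. Note that (\ref{dini}) becomes the Dini condition if one sets $d=0$.
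\end{Rem}

\begin{Rem}
As in \cite{BK}, $\mu$ is singled out by attracting the regular measures. Definition 1 alone does not give uniqueness, even without coupling \cite{JJ}.
\end{Rem}

\begin{Rem}
Several ingredients have precedents. The first step of our induction decouples finitely many sites, as in \cite{KL}. The quadratic recursion between scales is familiar from percolation, see for instance \cite{Go}. Errors also add in quadrature in the square summability criterion for $g$-measures \cite{JO}. Toom's rule was used to produce phase transitions in map lattices in \cite{GM,BaK}, with couplings outside the class (\ref{A1}), (\ref{A2}) with small $\epsilon$. The amplification of a weak bias by a majority over a large window goes back to \cite{BrK}.
\end{Rem}

\begin{Rem}
The map in Theorem \ref{sharp} depends on $\epsilon$. What the theorem excludes is a threshold $\epsilon_0$ determined by the modulus, as in Theorem \ref{main}. We do not know whether one map can serve for all $\epsilon$, nor whether (\ref{small}) is sharp for $d=1$. We also leave open whether (\ref{small}) alone implies (b).
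\end{Rem}

\section{Smoothed dynamics.}

In Sections 3 and 4 we assume (\ref{small}) and work in a finite box $V\subset\Z^d$. We obtain $A_V$ by setting the variables outside $V$ to $0$, and put $T_V=A_V\circ\F$. Cubes are intersected with $V$. Constants depend only on $d,k,\lambda,\omega,\beta,\delta$, and $C$ may change from line to line. Note that $f'\le k+\omega(1)$.

\subsection{Profiles}

Put $\omega_u=\omega(e^{-u})$. By (\ref{norm}), $\omega_u$ is nonincreasing, while $e^{\delta u/4}\omega_u$ is nondecreasing and at least $1$. For $1\le u<\infty$, let $f_u(x)$ be the average of $f$ over the interval of length $e^{-u}$ centred at $x$. Then $f_u$ satisfies (\ref{f}), and
\begin{equation}\label{fu}
|f_u-f|\le e^{-u}\omega_u,\qquad|f_u'-f'|\le\omega_u,\qquad|f_u''|\le e^u\omega_u .
\end{equation}
Let $q_u$ be the probability density on $\T$ proportional to $\exp(-e^{2u}|\xi|)$. Under $q_u$ the mean of $|\xi|$ is at most $e^{-2u}$. Translating $q_u$ by $s$ changes it by at most $e^{2u}|s|$ in the distance $\|\cdot\|$. We let $f_\infty=f$, and $q_\infty$ is the point mass at $0$.

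A \emph{profile} is a function $n:V\to[1,\infty]$. It has \emph{slope} $c$ if it is finite and $|n_i-n_j|\le c|i-j|$. Let $\F_n$ act as $f_{n_i}$ on the coordinate $i$, and let $P_n$ be the Markov kernel
\[
x\mapsto A_V(\F_nx)+\xi,\qquad\xi_i\text{ independent with laws }q_{n_i}.
\]
Thus $P_\infty=T_V$. We measure the smoothness of densities with the concave functions
\[
\varphi_u(s)=\omega_ue^us+\omega_u^2(e^us)^\delta .
\]
For $u\le u'$ they satisfy
\begin{equation}\label{phi}
e^{\delta(u'-u)/2}\varphi_u\le\varphi_{u'}\le e^{u'-u}\varphi_u,\qquad\varphi_u(s)\ge e^{\delta u/2}s^\delta .
\end{equation}
For a finite profile $m$, a probability density $\rho$ on $\T^V$ is \emph{$m$-regular} if
\[
|\log\rho(x)-\log\rho(y)|\le C_1\sum_i\varphi_{m_i}(|x_i-y_i|).
\]
The constant $C_1\ge1$ is fixed in Lemma \ref{LY}. Since $\omega_{3u}e^{3u}\ge e^{2u}$,
\begin{equation}\label{point}
P_n(x,\cdot)\text{ is $3n$-regular, for every $x$ and every finite profile $n$.}
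\end{equation}
We fix $0<c\le\min(1,\beta\delta/8)$ with $e^c\lambda^\delta<1$.

\subsection{Basic estimates}

\begin{Lem}\label{LY}
There are $\epsilon_1>0$ and $C_1$ such that the following holds for $\epsilon\le\epsilon_1$. If $m$ has slope $3c$, $n\le m$, and $\rho$ is $(m+c)$-regular, then $\rho\F_nA_V$ and $\rho P_n$ are $m$-regular.
\end{Lem}

\begin{proof}
By (\ref{A1}) and a Neumann series, $A_V$ is a diffeomorphism of $\T^V$ and
\[
|(DA_V^{-1})_{ji}|\le\theta_{ij}:=\delta_{ij}+C\epsilon e^{-\beta|i-j|/2}.
\]
By (\ref{A2}) and the formula $d\log\det M=\mathrm{tr}\,M^{-1}dM$, the values of $\log\det DA_V$ at $x$ and $y$ differ by at most $C\epsilon\sum_l|x_l-y_l|^\delta$. The density of $\rho\F_nA_V$ at $y$ is the sum, over the preimages $x$ of $y$, of
\[
\frac{\rho(x)}{\det DA_V(\F_nx)\,\prod_jf'_{n_j}(x_j)} .
\]
Move $y_i$ by $s$. Then $(\F_nx)_j$ moves by at most $\theta_{ij}s$, and $x_j$ by at most $\lambda\theta_{ij}s$, where $\lambda\theta_{ij}\le1$ for small $\epsilon$. The logarithm of each term therefore changes by at most
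\[
\sum_j\Big[C_1\varphi_{m_j+c}(\lambda\theta_{ij}s)+e^{n_j}\omega_{n_j}\theta_{ij}s+C\epsilon(\theta_{ij}s)^\delta\Big]\le(C_1e^c\lambda^\delta+C)\,\Theta\,\varphi_{m_i}(s).
\]
Here we used (\ref{phi}), and $\Theta=\max_i\sum_j\theta_{ij}^\delta e^{3c|i-j|}\le1+C\epsilon^\delta$. The right side is at most $C_1\varphi_{m_i}(s)$ if $\epsilon_1$ is small and $C_1$ is large. Adding noise produces a mixture of translates, which preserves regularity.
\end{proof}

From now on $\epsilon\le\epsilon_1\le1$. The next lemma is the source of the exponent $1+d/2$. It allows us to lower a profile, at a bounded speed, for a cost that is a sum over times but a square root over sites.

\begin{Lem}\label{comp}
Let $m^0,\dots,m^t$ have slope $3c$ and satisfy $m^{s-1}\le m^s+c$. Let $n$ be any profile and $n^s=\min(n,m^s)$. If $\rho$ is $m^0$-regular, then $\rho P_{n^1}\cdots P_{n^t}$ is $m^t$-regular, and
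\[
\|\rho P_n^t-\rho P_{n^1}\cdots P_{n^t}\|\le C\sum_{s=1}^t\Big(\sum_{i:\,m_i^s<n_i}\omega_{m^s_i}^2\Big)^{1/2}.
\]
\end{Lem}

\begin{proof}
The regularity follows from Lemma \ref{LY}. The difference to be estimated equals
\[
\sum_{s=1}^t\rho P_{n^1}\cdots P_{n^{s-1}}(P_n-P_{n^s})P_n^{t-s}.
\]
Markov kernels do not increase $\|\cdot\|$, so it suffices to consider one step. Thus let $\rho$ be $(m+c)$-regular, and put $n'=\min(n,m)$, $\Lambda=\{i:m_i<n_i\}$ and $\Sigma=\sum_{i\in\Lambda}\omega_{m_i}^2$.

We first change the maps. We have $\F_n=\F_{n'}\circ\kappa$, where $\kappa$ acts as $\kappa_i=f_{m_i}^{-1}\circ f_{n_i}$ on the coordinates $i\in\Lambda$ and fixes the others. The function $u_i=\kappa_i-\mathrm{id}$ is periodic, $\kappa_i'$ is bounded below by a positive constant, and by (\ref{fu})
\[
|u_i|\le2e^{-m_i}\omega_{m_i},\qquad|u_i'|\le C\omega_{m_i}.
\]
The density $\tilde\rho(x)=\rho(\kappa x)\prod_{i\in\Lambda}\kappa_i'(x_i)$ satisfies $\tilde\rho\F_n=\rho\F_{n'}$. Since $\varphi_{m_i+c}(\|u_i\|_\infty)\le C\omega_{m_i}^2$ and $-\log\kappa_i'\le-u_i'+Cu_i'^2$,
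\[
\int\rho\log\frac\rho{\tilde\rho}\le C\Sigma+\sum_{i\in\Lambda}\Big|\int\rho\,u_i'\Big| .
\]
Fix $i$, and let $\bar\rho$ be the moving average of $\rho$ in the variable $x_i$ over arcs of length $e^{-m_i}$. On such an arc $\log\rho$ varies by at most $C\omega_{m_i}$. Hence $|\rho-\bar\rho|\le C\omega_{m_i}\rho$ and $|\partial_i\bar\rho|\le Ce^{m_i}\omega_{m_i}\rho$. Integrating by parts,
\[
\Big|\int\rho\,u_i'\Big|\le\int|\rho-\bar\rho|\,|u_i'|+\int|\partial_i\bar\rho|\,|u_i|\le C\omega_{m_i}^2 .
\]
The relative entropy is thus at most $C\Sigma$, and Pinsker's inequality gives
$\|\rho\F_n-\rho\F_{n'}\|\le\|\rho-\tilde\rho\|\le C\Sigma^{1/2}$.

It remains to change the noise. The density $\rho\F_{n'}A_V$ is $m$-regular. For $i\in\Lambda$, adding the noise of either kernel at the site $i$ changes it by at most
\[
C_1\,\mathbb E\,\varphi_{m_i}(|\xi_i|)\le C_1\varphi_{m_i}(e^{-2m_i})\le2C_1\omega_{m_i}^2 .
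\]
The total change is at most $C\min(1,\Sigma)\le C\Sigma^{1/2}$.
\end{proof}

For a Markov kernel $P$ and $Q,D\subset V$, put
\[
\tau_D(P,Q)=\sup\big\{\|P(x,\cdot)-P(y,\cdot)\|_D:\ x=y\text{ outside }Q\big\},\qquad\tau=\tau_V .
\]
Clearly $\tau(P,Q)$ is monotone and subadditive in $Q$, and $\tau(PP',Q)\le\tau(P,Q)$.

\begin{Lem}\label{speed}
There is a constant $v$ such that two orbits of $P_{n^1}\cdots P_{n^t}$ driven by the same noise satisfy
\begin{equation}\label{lip}
|x_j(t)-y_j(t)|\le e^{vt}\max_ie^{-\beta|i-j|/2}|x_i(0)-y_i(0)| .
\end{equation}
If $n^t$ is finite, then
\begin{equation}\label{cone}
\tau_D(P_{n^1}\cdots P_{n^t},Q)\le\sum_{j\in D}\exp\big(2n^t_j+vt-\beta d(j,Q)/2\big).
\end{equation}
\end{Lem}

\begin{proof}
The maximum in (\ref{lip}) changes by at most a factor $e^{\beta|j-l|/2}$ between the sites $j$ and $l$. So (\ref{lip}) follows by induction from (\ref{A1}), with $e^v=(k+\omega(1))(1+\sum_le^{-\beta|l|/2})$. For (\ref{cone}), use the same noise in the first $t-1$ steps. The last step then gives two translates of $\prod_jq_{n^t_j}$, and (\ref{lip}) bounds the translation.
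\end{proof}

\begin{Lem}\label{square}
For all kernels $P,P'$ and sets $Q,Q'$,
\[
\tau(PP',Q)\le2\,\tau(P,Q)\,\tau(P',Q')+\tau_{V\setminus Q'}(P,Q).
\]
\end{Lem}

\begin{proof}
Let $g=P'(\cdot,E)$ for an event $E$, and let $\bar g$ be $g$ with the variables in $Q'$ set to $0$. Then $g-\bar g$ has oscillation at most $2\tau(P',Q')$. The function $\bar g$ takes values in $[0,1]$ and depends only on the variables outside $Q'$. Integrate both against $P(x,\cdot)-P(y,\cdot)$.
\end{proof}

\subsection{Loss of memory on all scales}

We start from an estimate for one site, proved in the Appendix. Let $p_N$ be the kernel $x\mapsto f_N(x)+\theta+\xi$ on $\T$, where $\xi$ has law $q_N$ and $\theta$ is a constant.

\begin{Pro}\label{single}
There is an integer $L\ge11/c$ such that, for all integers $N\ge1$ and all $\theta,x,y$,
\[
\|p_N^{LN}(x,\cdot)-p_N^{LN}(y,\cdot)\|\le CN^{-d-1/8}.
\]
\end{Pro}

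Fix positive integers $w$ and $K$ with
\begin{equation}\label{wK}
\beta w/8\ge vL+10,\qquad c\,(3K-4-2w)\ge3 .
\end{equation}
The \emph{scales} are the integers $N=4^jN_0$, $j\ge0$, where $N_0$ will be chosen below. For $z\in V$, let $\mathcal P(z,N)$ be the set of profiles $n\ge N_0$ of slope $c$ with $n\le N$ on $Q(z,KN)$. Define
\[
\Delta(N)=\sup\ \tau\big(P_n^{LN},Q(z,N)\big).
\]
The supremum is over all $V$, $z$ and $n\in\mathcal P(z,N)$, and over all $f,A$ satisfying our hypotheses with the given constants.

\begin{Pro}\label{multi}
There are $N_0$ and $\epsilon_0>0$ such that $\Delta(N)\to0$ if $\epsilon\le\epsilon_0$. If $\omega_u=O(u^{-\alpha})$ with $\alpha>1+d/2$, then $\Delta(N)=O(N^{1+d/2-\alpha})$.
\end{Pro}

\begin{proof}
We first prove that, with $C_2$ independent of $N_0$ and $\epsilon$,
\begin{equation}\label{rec}
\Delta(4N)\le C_2\Delta(N)^2+C_2N^{1+d/2}\omega_N .
\end{equation}
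Let $n\in\mathcal P(z,4N)$ and $K'=K+4+2w$. We lower $n$ to $N$ near $z$. For $s\ge0$ put
\[
\ell^s_i=\max(N,12N-cs)+c\,(|i-z|-K'N)_+,\qquad m^s=\max(\ell^s,3n-cs).
\]
Inside $Q(z,4KN)$ we have $m^s=\ell^s\ge N$. Outside it, by (\ref{wK}),
\[
n_i\le4N+c\,(|i-z|-4KN)\le\ell_i^s\le m^s_i .
\]
Hence $n^s=\min(n,m^s)$ equals $\min(n,\ell^s)$ and differs from $n$ only inside $Q(z,4KN)$. For $s\ge LN$ it equals a fixed profile $n'$, which belongs to $\mathcal P(z',N)$ for every $z'\in Q(z,(4+2w)N)$. Put
\[
R=P_nP_{n^1}\cdots P_{n^{LN-1}},\qquad S=P_{n'}^{LN}.
\]
Since $m^0\ge3n$, (\ref{point}) allows us to apply Lemma \ref{comp} to $\rho=P_n(x,\cdot)$. For every $x$ we get
\begin{equation}\label{err}
\|P_n^{3LN}(x,\cdot)-RS^2(x,\cdot)\|\le CN^{1+d/2}\omega_N .
\end{equation}

Let $Q_l=Q(z,(4+lw)N)$ for $l=0,1,2$. For $l=0,1$, all the profiles in $R$ and $S$ are at most $4N+c\,d(\cdot,Q_l)$. So (\ref{cone}), (\ref{wK}) and $c\le\beta/8$ give
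\[
\tau_{V\setminus Q_1}(R,Q_0)+\tau_{V\setminus Q_2}(S,Q_1)\le Ce^{-N}.
\]
Covering $Q_2$ by a bounded number of cubes $Q(z',N)$ with $z'\in Q_2$, we find $\tau(S,Q_2)\le C\Delta(N)$. Two applications of Lemma \ref{square} yield
\[
\tau(RS^2,Q_0)\le2\tau(S^2,Q_1)+Ce^{-N}\le C\Delta(N)^2+Ce^{-N}.
\]
Together with (\ref{err}), $\tau(P_n^{4LN},Q_0)\le\tau(P_n^{3LN},Q_0)$ and $e^{-N}\le\omega_N$, this proves (\ref{rec}).

We now estimate $\Delta(N_0)$. Let $n\in\mathcal P(z,N_0)$ and $Q=Q(z,N_0)$, so that $n=N_0$ on $Q$. Decouple the sites of $Q$: replace $a_i(x)$ by $x_i+a_i(0)$ for $i\in Q$, and set the variables in $Q$ to $0$ in all the other components. By (\ref{A1}) and $n_j\le N_0+c\,d(j,Q)$, this changes $P_n(x,\cdot)$ by at most $C\epsilon|Q|e^{2N_0}$. In the new chain the sites of $Q$ evolve independently of each other and of the rest, with kernels of the form $p_{N_0}$. By Proposition \ref{single},
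\[
\Delta(N_0)\le CN_0^{-1/8}+C\epsilon N_0^{d+1}e^{2N_0}.
\]

Choose $N_0$ large, and then $\epsilon_0$ small, so that $\Delta(N_0)\le1/(4C_2)$ and, by (\ref{small}), $C_2N^{1+d/2}\omega_N\le1/(8C_2)$ for all $N\ge N_0$. Then (\ref{rec}) gives $\Delta\le1/(4C_2)$ on all scales. Hence $\Delta(4N)\le\Delta(N)/4+o(1)$, and $\Delta(N)\to0$. In the power law case (\ref{rec}) now reads $\Delta(4N)\le o(1)\Delta(N)+CN^{1+d/2-\alpha}$, which gives the last claim.
\end{proof}

\section{SRB measure from the smoothed dynamics.}

Let $\epsilon\le\epsilon_0$, and put
\[
\zeta(M)=\int_{M/2}^\infty u^{d/2-1}\omega_u\,du,\qquad I(N)=\int_{N/2}^\infty u^{d/2}\omega_u\,du .
\]
Condition (\ref{small}) implies $N\zeta(N)\to0$, and (\ref{dini}) says that $I$ is finite. By Fubini's theorem, $N\zeta(N)+\int_N^\infty\zeta=2I(N)$. Write $E(N,t)=\min(t\zeta(N),I(N))$.

Given $z\in V$ and a scale $N$, we use the profile
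\[
n_i=N+c\,(|i-z|-K_1N)_+,\qquad K_1=K+1+w .
\]
We call a density \emph{adapted} if it is $(n+c)$-regular.

\begin{Pro}\label{det}
Let $\rho,\rho'$ be adapted.

\emph{(i)} For $t\ge1$, $\rho T_V^t$ is within $CE(N,t)$ of an $n$-regular density.

\emph{(ii)} For $t'\ge t\ge LN$,
\[
\|\rho T_V^t-\rho'T_V^{t'}\|_{Q(z,N)}\le C\big(\Delta(N)+E(N,t')\big).
\]
\end{Pro}

\begin{proof}
Let $M\ge N$. The profile $n+M-N$ takes values in $[2^lM,2^{l+1}M)$ on at most $C(2^lM)^d$ sites. Therefore
\[
\Big(\sum_i\omega^2_{n_i+M-N}\Big)^{1/2}\le C\sum_{l\ge0}(2^lM)^{d/2}\omega_{2^lM}\le C\zeta(M).
\]
Apply Lemma \ref{comp} to $T_V=P_\infty$ with $m^s=n+c(t-s)$. The error is at most $C\sum_{0\le s<t}\zeta(N+cs)\le CE(N,t)$, which proves (i).

For (ii), use (i) for the first $t-LN$ steps, and Lemma \ref{comp} with $m^s=n$ for the last $LN$. Thus $\rho T_V^t$ is within $CE(N,t)$ of a measure of the form $\rho_1P_n^{LN}$, and similarly for $\rho'$. It remains to compare $P_n^{LN}(x,\cdot)$ and $P_n^{LN}(y,\cdot)$ on $Q(z,N)$, for arbitrary $x,y$. Let $Q'=Q(z,(1+w)N)$. Changing the initial point outside $Q'$ costs at most $Ce^{-N}\le CE(N,t)$, by (\ref{cone}). Changing it inside $Q'$ costs at most $C\Delta(N)$, because $n\in\mathcal P(z',N)$ for all $z'\in Q'$.
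\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $\nu$ is regular and $e^{\delta N/2}\ge C_\nu$, then by (\ref{phi}) its marginal on $V$ is adapted, for all $V$ and $z$. As $V\uparrow\Z^d$, each coordinate of $T_V^t$ converges uniformly to that of $T^t$. The distance $\|\cdot\|_{Q(z,N)}$ is lower semicontinuous under weak convergence. So Proposition \ref{det}(ii) holds for $\nu T^t$ and $\nu'T^{t'}$, when $\nu,\nu'$ are regular and $N$ is large.

Given $t$, take the scale $N$ with $LN\le t<4LN$. For $t'=t$ the bound is $C(\Delta(N)+N\zeta(N))$, which tends to $0$. This proves (a), for any $\gamma\le1/(4L)$.

Assume (\ref{dini}) from now on, and put $r(N)=\Delta(N)+I(N)$. The bound $Cr(N)$ holds for all $t'\ge t\ge LN$. Hence the marginals of $\nu T^t$ on every cube converge in total variation, to a limit independent of $\nu$. This defines $\mu$, and $\|\nu T^t-\mu\|_{Q(z,N)}\le Cr(N)$. As the weak limit of $\Leb\,T^t$, the measure $\mu$ is invariant under $T$, and under translations if $A$ commutes with them.

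Next let $\Lambda$ be finite. The marginal on $\Lambda$ of an $n$-regular density is bounded by a constant $C(N,\Lambda)$ independent of $V$. By Proposition \ref{det}(i), every open set $O\subset\T^\Lambda$ thus satisfies
\[
\mu(O)\le CI(N)+C(N,\Lambda)\,\Leb(O).
\]
A Lebesgue null set therefore has $\mu$-measure at most $CI(N)$ for every $N$. So $\mu$ is an SRB measure.

We turn to (\ref{mix}). It suffices to take $G$ continuous with $\|G\|_\infty\le1$. Replacing $H$ by $2+H/\|H\|_\delta$, we may assume that $1\le H\le3$ and that $\log H$ has H\"older constant at most $1$. Fix $K_2$ with
\[
\beta K_2/8\ge vL,\qquad c\,(K_2/2-K_1)\ge2vL,
\]
and put $\gamma=1/(4L+4K_2)$. We may assume that $t+d(B,D)$ is large. Let $N$ be the largest scale with $(L+K_2)N\le t+d(B,D)$, and let $z\in B$. Then $B\subset Q(z,N)$. Put $s=(LN-t)_+$. If $s>0$, then $d(B,D)\ge K_2N$.

By invariance, the left side of (\ref{mix}) is the absolute value of the covariance of $G\circ T^{t+s}$ and $H\circ T^s$ under $\mu$. This covariance is a limit of covariances of $G\circ T_V^{t+s}$ and $H\circ T_V^s$ under the measures $\Leb\,T_V^{t'}$. By Proposition \ref{det}(i) we may replace these measures by $n$-regular densities $\rho$, with an error $CI(N)$.

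We claim that the probability density $\rho'$ proportional to $\rho\cdot H\circ T_V^s$ is adapted. By (\ref{phi}), for large $N$ it is enough that $\log H\circ T_V^s$ have H\"older constant at most $Ce^{\delta(n_i-N)/2}$ in the variable $x_i$. This is clear if $s=0$. If $s>0$, then (\ref{lip}) bounds the constant by
\[
\sum_{j\in D}e^{\delta(vLN-\beta|i-j|/2)}\le Ce^{\delta(vLN-\beta d(i,D)/4)}.
\]
For $|i-z|\le K_2N/2$ this is at most $C$. For the other $i$ we have $n_i-N\ge2vLN$. The claim follows.

Since $t+s\ge LN$, Proposition \ref{det}(ii) shows that the means of $G\circ T_V^{t+s}$ under $\rho$ and $\rho'$ differ by at most $Cr(N)$. The covariance under $\rho$ is this difference multiplied by $\int\rho\,H\circ T_V^s\le3$. This proves (\ref{mix}), and completes (b). Under the hypothesis of (c), $r(N)=O(N^{1+d/2-\alpha})$ by Proposition \ref{multi}.
\end{proof}

\section{Phase transitions at weak coupling.}

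We first construct a map whose invariant density changes noticeably when the map is composed with an exponentially small rotation. The coupling then lets each site observe three large groups of sites, estimate whether each group is being rotated, and follow the majority.

Let $d\ge2$. We choose a large number $\Xi$, and then an integer $N$ that is large depending on $\Xi$ and $\epsilon$. The constants $C$ in this section depend on neither $\Xi$ nor $N$. Put
\[
\Omega=\Xi N^{-1-d/2},\qquad b=\Omega\sqrt N=\Xi N^{-(d+1)/2},\qquad g(x)=\cos2\pi x .
\]
Since $d\ge2$, both $\Omega$ and $N^2\Omega^2$ are $o(N^{-(d+1)/2})$.

\subsection{The local map}

Let $\mathcal X$ be the set of functions $\chi$ of period $2^{-N}$ and mean zero, with $|\chi|\le2\Omega$ and $\Lip\,\chi\le2^{2N}$. For $\chi\in\mathcal X$ put $\kappa(x)=x+\int_0^x\chi$ and $f(x)=\kappa^{-1}(2x)$. Then
\begin{equation}\label{fchi}
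|f(x)-2x|\le2^{-N},\qquad|f'-2|\le C\Omega,\qquad\Lip\,f'\le C2^{2N},
\end{equation}
and
\begin{equation}\label{sym}
f(x+2^{-l})=f(x)+2^{1-l}\qquad(0\le l\le N+1).
\end{equation}
Let $\mathcal L_\theta$ be the Perron--Frobenius operator of $F_\theta=F+\theta$. By construction $\mathcal L_\theta1=1+\chi(\cdot-\theta)$.

Let $\rho$ be a probability density with $\Lip\log\rho\le2^{5N}$. Comparing inverse branches, and using $f'\ge1.9$, we find that $\log\mathcal L_\theta^t\rho$ has oscillation at most
\[
2^{5N}1.9^{-t}+C\sum_{s\ge1}\min(\Omega,2^{2N}1.9^{-s}).
\]
Thus, for $t\ge6N$,
\begin{equation}\label{F1}
\mathcal L_\theta^t\rho=1+O(N\Omega),\qquad\Lip\log\mathcal L_\theta^t\rho\le2^{3N}.
\end{equation}
Put $\|\psi\|_*=\|\psi\|_\infty+2^{-5N}\Lip\,\psi$. If $\int\psi=0$ and $\|\psi\|_*\le1/2$, then (\ref{F1}) applies to $1+\psi$ and to $1$. Subtracting and iterating, we get for every $\psi$ of mean zero
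\begin{equation}\label{F2}
\|\mathcal L_\theta^t\psi\|_*\le(CN\Omega)^{\lfloor t/6N\rfloor}\|\psi\|_*\qquad(t\ge6N).
\end{equation}
So $F_\theta$ has an invariant density $\rho_\theta=\lim_t\mathcal L_\theta^t1$, which obeys (\ref{F1}). For $\rho$ as above,
\begin{equation}\label{F3}
\|\mathcal L^t_\theta\rho-\rho_\theta\|_\infty\le CN^2\Omega^2\qquad(t\ge12N).
\end{equation}

\begin{Pro}\label{resp}
There is an absolute constant $c_1>0$ such that, for large $N$, some $\chi\in\mathcal X$ and $\theta\in[0,2^{-N/2}]$ satisfy
$\int g\rho_0-\int g\rho_\theta\ge c_1b$.
\end{Pro}

\begin{proof}
We have $\rho_\theta-1=\sum_{n\ge0}\mathcal L_\theta^n\chi(\cdot-\theta)$ and $\|\chi\|_*\le3\Omega$. By (\ref{F2}),
\begin{equation}\label{series}
\int g\rho_\theta=\sum_{n<6N}J_n(\theta)+O(N^2\Omega^2),\qquad J_n(\theta)=\int g\big(F_\theta^n(y+\theta)\big)\chi(y)\,dy .
\end{equation}
For $n<N$, the translation of $y$ by $2^{-n-1}$ preserves $\chi$, and by (\ref{sym}) it reverses the sign of the other factor. So $J_n=0$ for $n<N$.

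For $N\le n<6N$, let $U(\theta)$ be the lift of $F_\theta^n(y+\theta)$. Then $U'=(2^{n+1}-1)(1+O(N\Omega))$. Since $g$ has a bounded primitive, the average of $g(U(\theta))$ over $[0,2^{-N/2}]$ is $O(2^{N/2-n}+N\Omega)=O(N\Omega)$. By (\ref{series}), for every $\chi\in\mathcal X$ some $\theta$ in this interval has $\int g\rho_\theta\le CN^2\Omega^2=o(b)$.

We now choose $\chi$ so as to make $\int g\rho_0$ large. Put
\[
S=N^{-1/2}\sum_{N\le n<2N}g\circ F^n,\qquad\chi^*=\Omega\Big(\tanh S-\int\tanh S\Big).
\]
By (\ref{sym}), $S$ has period $2^{-N}$, and $\Lip\,\chi^*\le C\Omega2^{2N}$. So $\chi\mapsto\chi^*$ maps $\mathcal X$ to itself. This map is continuous in the uniform norm, and $\mathcal X$ is convex and compact. By Schauder's theorem we may take $\chi=\chi^*$. Then
\begin{equation}\label{mainterm}
\sum_{N\le n<2N}J_n(0)=b\Big(\int S\tanh S-\int S\int\tanh S\Big).
\end{equation}

The map $h=\lim_n2^{-n}f^n$ conjugates $F$ to the doubling map, and $|h-\mathrm{id}|\le2^{-N}$. Hence $S=S_0\circ h+o(1)$ uniformly, where $S_0(x)=N^{-1/2}\sum_{N\le n<2N}g(2^nx)$. On a dyadic interval of length $2^{-3N}$, the function $S_0$ varies by $o(1)$. The preimage of such an interval under $h$ is mapped once around the circle by $F^{3N}$, so it has length $2^{-3N}(1+O(N\Omega))$. As $\int S_0=0$ and $\int S_0^2=1/2$, it follows that
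\[
\int S=o(1),\qquad\int S\tanh S=\int S_0\tanh S_0+o(1).
\]
The law of $S_0$ converges to a centred Gaussian of variance $1/2$ \cite{Ka}. So (\ref{mainterm}) is at least $2c_1b$ for an absolute $c_1>0$.

Finally let $2N\le n<6N$. The inverse branches of $F^n$ have derivatives $2^{-n}(1+O(N\Omega))$. Hence $\mathcal L_0^n\chi$ has oscillation at most $C\Omega(2^{2N-n}+N\Omega)$, and this also bounds $|J_n(0)|$. These terms add up to $O(\Omega+N^2\Omega^2)=o(b)$.
\end{proof}

We fix this $\chi$ and $\theta$, and put $\bar g_\sigma=\int g\rho_{\sigma\theta}$ for $\sigma=0,1$.

By (\ref{fchi}), $|f'(x)-f'(y)|\le\min(C\Omega,2^{3N}|x-y|)$. For $r\le e^{-4N}$ we have $2^{3N}r\le r^{1/4}\le\omega(r)$. So (\ref{f}) holds as soon as $\omega(e^{-4N})\ge C\Omega$. Under the hypothesis of Theorem \ref{sharp}, this is true for infinitely many $N$, whatever $\Xi$ is. We take $N$ among these.

\subsection{The coupling}

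Let $M=2\lfloor\gamma_1N\rfloor$, where $\gamma_1\in(0,1/40]$ depends only on $\beta$ and is so small that $4^Me^{10\beta M}\le2^{N/4}$. The weights $p(n)=4M^{-2}\min(n,M-n)_+$, $n\in\Z$, have sum $1$. Put $p(n,j)=p(n)p(j_1)\cdots p(j_d)$ and
\[
Y_i(x)=\sum_{n,j}p(n,j)\,g(2^nx_{i+j}).
\]
Let $\Gamma:\mathbb R\to[0,1]$ be smooth, with its first two derivatives bounded by $Cb^{-2}$, and such that $\Gamma(y)=\sigma$ when $|y-\bar g_\sigma|\le c_1b/3$. This is possible by Proposition \ref{resp}. Let
\[
z_1=(4,-2),\qquad z_2=(-2,4),\qquad z_3=(-2,-2),
\]
completed by zeros if $d>2$. With $s_l=\Gamma(Y_{i+Mz_l})$, define
\[
G_i=s_1s_2+s_1s_3+s_2s_3-2s_1s_2s_3,\qquad a_i(x)=x_i+\theta\,G_i(x).
\]
Then $0\le G_i\le1$, and $G_i=\sigma$ if two of the $s_l$ equal $\sigma\in\{0,1\}$.

The coupling has range at most $5M$. The first and second derivatives of $\theta G_i$ are at most $N^C4^M2^{-N/2}$. Hence (\ref{A1}) and (\ref{A2}) hold, even with $\delta=1$ and with $\epsilon$ replaced by $2^{-N/5}$.

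Say that a density \emph{has constant $B$} if its logarithm is $B$-Lipschitz in each variable. The computation in the proof of Lemma \ref{LY} shows that
\begin{equation}\label{LY2}
T_V\text{ maps densities with constant $B$ to densities with constant }\tfrac23B+2^{3N}.
\end{equation}
The same holds for the uncoupled maps $F_{\sigma\theta}$. Since the range is finite, any finite part of an orbit of $T$ can be computed with $T_V$ for a large $V$.

\subsection{Stability of the two phases}

Fix $\sigma\in\{0,1\}$, and let $\nu_\sigma$ be the product measure with marginals $\rho_{\sigma\theta}$. It is regular. Put $J=\lfloor N/8\rfloor$. We start from $\nu_\sigma$ at time $-100J$, apply $F_{\sigma\theta}$ at every site until time $0$, and apply $T$ afterwards. The law of $x(0)$ is then $\nu_\sigma$. By (\ref{LY2}), the finite dimensional densities of $x(t)$ have constant $2^{4N}$ at all times.

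For $(s,u)\in\Z\times\Z^d$, the \emph{block} $(s,u)$ is the set of $(t,i)$ with $sJ\le t<(s+1)J$ and $i\in Mu+[0,M)^d$. It is \emph{correct} if $s<0$, or if $G_i(\F x(t))=\sigma$ throughout the block. Put $\hat Q_u=Mu+[0,2M)^d$.

Given $s\ge0$ and $u$, let $t_0=(s-100)J$. For $j\in\hat Q_u$ consider the uncoupled orbits $y_j(t)=F_{\sigma\theta}^{t-t_0}(x_j(t_0))$, and put
\[
\tilde Y(t,i)=\sum_{n,j}p(n,j)\,g\big(y_{i+j}(t+n+1)\big),\qquad W_{s,u}=\max|\tilde Y(t,i)-\bar g_\sigma| ,
\]
the maximum being over the block $(s,u)$. Thus $W_{s,u}$ is a function of the restriction of $x(t_0)$ to $\hat Q_u$.

\begin{Lem}\label{rule}
Suppose that $W_{s,u}\le c_1b/4$, and that the blocks $(s-s',u+e)$ with $1\le s'\le100$ and $e\in\{0,1\}^d$ are correct. Then $\Gamma(Y_i(\F x(t)))=\sigma$ throughout the block $(s,u)$.
\end{Lem}

\begin{proof}
By assumption $x_j(sJ)=y_j(sJ)$ for $j\in\hat Q_u$. Each step of either orbit differs from the doubling map by at most $2^{1-N/2}$. So, for $t$ in the block and $n\le M$, the points $2^nf(x_j(t))$ and $y_j(t+n+1)$ are within $C2^{J+M-N/2}\le2^{-N/4}$ of each other. Hence $|Y_i(\F x(t))-\tilde Y(t,i)|\le C2^{-N/4}\le c_1b/12$.
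\end{proof}

\begin{Lem}\label{fluct}
If the restriction of $x(t_0)$ to $\hat Q_u$ has any density $\rho$ with constant $2^{4N}$, then $\mathbb E\,W_{s,u}\le CN^{-(d+1)/2}$.
\end{Lem}

\begin{proof}
Convolve $\rho$ in each variable with the probability density proportional to $\exp(-2^{5N}|\xi|)$. By Jensen's inequality the result is at least $\rho\exp(-2^{-N}|\hat Q_u|)\ge\rho/2$. It is a mixture of product densities with constant $2^{5N}$, so it suffices to consider such a product.

The orbits $y_j$ are then independent. As $100J\ge12N$, (\ref{F1}) and (\ref{F3}) apply to them at all times $t\ge sJ$. In particular $|\mathbb E\tilde Y-\bar g_\sigma|\le CN^2\Omega^2\le N^{-(d+1)/2}$, and the density of $y_j(t)$ is at most $2$. The functions $g(2^n\cdot)$ are orthogonal, and $g(y_j(t+n))=g(2^ny_j(t))+O(2^{-N/4})$ for $n\le M+2$. Therefore, for any coefficients $\alpha_n$,
\begin{equation}\label{orth}
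\mathbb E\Big(\sum_{n=0}^{M+2}\alpha_n\,g(y_j(t+n))\Big)^2\le C\sum_n\alpha_n^2 .
\end{equation}

Let $Z=\tilde Y-\mathbb E\tilde Y$. For a set $I$ of the $d+1$ coordinate directions, let $\nabla_I$ be the mixed first difference in those directions. On an interval of integers, $\max|Z|\le\mathrm{avg}|Z|+\sum|\nabla Z|$. Applying this in each direction of the block gives
\[
\max|Z|\le\sum_I(CM)^{|I|}\,\mathrm{avg}\,|\nabla_IZ| .
\]
Now $\nabla_IZ$ is a centred sum of at most $CM^{d+1}$ of the variables $g(y_j(t))$, with coefficients bounded by $CM^{-d-1-|I|}$. By independence and (\ref{orth}), its standard deviation is at most $CM^{-(d+1)/2-|I|}$. The lemma follows.
\end{proof}

We shall use Theorems 5 and 6 of \cite{To}. For this form of the condition on the noise, and for rules with memory, see also \cite{Ga,SST}.

\begin{Toom}
Let $U$ be a finite subset of $\{s<0\}\times\Z^d$, and let $\phi:\{0,1\}^U\to\{0,1\}$ be monotone and not constant. Call a subset of $U$ a zero-set if $\phi$ vanishes whenever its arguments vanish on that subset. Suppose that no ray from the origin meets the convex hulls of all the zero-sets. Then there is $\varrho>0$ with the following property. Let $X$ be a random $\{0,1\}$-valued field on $\Z\times\Z^d$ that vanishes for $s<0$. Suppose that, for every finite $\mathcal S\subset\{s\ge0\}\times\Z^d$, the probability that $X(o)\ne\phi(X(o+\cdot))$ for all $o\in\mathcal S$ is at most $\varrho^{|\mathcal S|}$. Then $\mathbb P(X(o)=1)\le1/3$ for every $o$.
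\end{Toom}

\begin{proof}[Proof of Theorem \ref{sharp}]
We first bound the probability that many of the $W_{s,u}$ are large. Put
\[
\Theta_{s,u}=\Xi^{-1}+\min\big(1,\,4W_{s,u}/(c_1b)\big).
\]
This is at least $1$ when $W_{s,u}>c_1b/4$. Under the hypothesis of Lemma \ref{fluct}, its mean is at most $C/\Xi$. Its logarithm is $2^{14N}$-Lipschitz in each variable of $x(t_0)$, since it involves at most $101J+M+1$ iterations.

Let $\mathcal S$ be a finite set of blocks, with $s\ge0$, contained in one coset of $250\Z\times2\Z^d$. We claim that
\begin{equation}\label{prod}
\mathbb E\prod_{(s,u)\in\mathcal S}\Theta_{s,u}\le(C/\Xi)^{|\mathcal S|}.
\end{equation}
Treat the values of $s$ in increasing order. Suppose that the law of $x(t_0)$, weighted by the earlier factors and normalized, has constant $2^{4N}$. The factors with the current $s$ depend on disjoint cubes $\hat Q_u$. The conditional density on each cube, given all the other variables, also has constant $2^{4N}$. So Lemma \ref{fluct} gives a factor $C/\Xi$ for each cube. After multiplication by these $\Theta_{s,u}$, the density has constant $2^{15N}$. By (\ref{LY2}), it has constant $2^{4N}$ again after $250J\ge30N$ steps. This proves (\ref{prod}).

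Say that there is an \emph{error} at $(s,u)$ if $W_{s,u+z_l}>c_1b/4$ for some $l$. Consider an arbitrary finite set $\mathcal S$ of errors. There are at most $3^{|\mathcal S|}$ ways to assign the indices $l$. A third of the points share one index, and a fraction $1/(250\cdot2^d)$ of these lie in one coset. By (\ref{prod}),
\begin{equation}\label{peierls}
\mathbb P(\text{errors at all points of }\mathcal S)\le\Big(3\,(C/\Xi)^{1/(750\cdot2^d)}\Big)^{|\mathcal S|}.
\end{equation}

Put $U_l=\{(-s',z_l+e):1\le s'\le100,\ e\in\{0,1\}^d\}$ and $U=U_1\cup U_2\cup U_3$. Let $\phi$ vanish exactly when its arguments vanish on at least two of the $U_l$. The zero-sets $U_2\cup U_3$, $U_1\cup U_3$ and $U_1\cup U_2$ lie in the half-spaces $u_1<0$, $u_2<0$ and $u_1+u_2>0$ respectively. No ray meets all three half-spaces, so Toom's theorem applies to $\phi$. We fix $\Xi$ so large that (\ref{peierls}) is at most $\varrho^{|\mathcal S|}$.

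Define $X=0$ for $s<0$. For $s\ge0$, let $X(o)=1$ if there is an error at $o$, and $X(o)=\phi(X(o+\cdot))$ otherwise. By Lemma \ref{rule} and induction on $s$, every block with $X=0$ is correct. By Toom's theorem, each block is therefore correct with probability at least $2/3$. This gives the inequalities of Theorem \ref{sharp}, with $G=G_0\circ\F$.

Finally, let $\mu_\sigma$ be a weak limit point of the Ces\`aro means of $\nu_\sigma T^t$. It is invariant under $T$ and under translations. Its finite dimensional densities have constant $2^{4N}$, since this property is preserved by convex combinations and weak limits. So $\mu_0$ and $\mu_1$ are regular SRB measures, and $\int G\,d\mu_0\le1/3<2/3\le\int G\,d\mu_1$.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition \ref{single}]
Write $\tau(p)=\sup_{x,y}\|p(x,\cdot)-p(y,\cdot)\|$. This quantity is submultiplicative. By (\ref{small}) and $d\ge1$, we have $\omega_u\le Cu^{-3/2}$.

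We first show that there are an integer $L_0$ and $c_0>0$ such that
\[
\tau(p_M^{L_0M})\le1-c_0\qquad\text{for all integers }M\ge1 .
\]
After one step, the logarithm of the density is $e^{2M}$-Lipschitz. Condition on the noise in the next $t$ steps. We are then composing $t$ maps that satisfy (\ref{f}). Comparing inverse branches, the logarithm of the resulting density has oscillation at most $e^{2M}\lambda^t+\sum_{s\ge1}\omega(\lambda^s)$. This is bounded by a constant when $t+1=L_0M$ and $L_0$ is large. The density is then at least some $c_0>0$, as required.

Given $N$, put $M=\lceil N^{1/2}\rceil$, $j=\lceil N^{1/8}\rceil$ and $t=\lceil3N/c\rceil+jL_0M$. Apply Lemma \ref{comp} on a single site, with a rotation as coupling, to
\[
\rho=p_N(x,\cdot),\qquad n=N,\qquad m^s=\max(M,3N-cs).
\]
The error is at most
\[
C\sum_{s\ge0}\omega_{M+cs}+CjM\omega_M\le CN^{-1/8}.
\]
The last $jL_0M$ steps of the comparison chain have kernel $p_M$. Hence
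\[
\tau(p_N^{t+1})\le(1-c_0)^j+CN^{-1/8}\le CN^{-1/8}.
\]
Since $t+1\le L_1N$ with $L_1=\lceil3/c\rceil+4L_0+1$, the proposition holds with $L=(8d+1)L_1$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BDIJK} V. Baladi, M. Degli Esposti, S. Isola, E. J\"arvenp\"a\"a, A. Kupiainen, The spectrum of weakly coupled map lattices, J. Math. Pures Appl. 77 (1998), 539--584.
\bibitem{BaK} J.-B. Bardet, G. Keller, Phase transitions in a piecewise expanding coupled map lattice with linear nearest neighbour coupling, Nonlinearity 19 (2006), 2193--2210.
\bibitem{Bo} H. Boukhecham, Existence of SRB measures for hyperbolic maps with weak regularity, arXiv:2205.15590.
\bibitem{BrK} M. Bramson, S. Kalikow, Nonuniqueness in $g$-functions, Israel J. Math. 84 (1993), 153--160.
\bibitem{BFG} X. Bressaud, R. Fern\'andez, A. Galves, Decay of correlations for non H\"olderian dynamics. A coupling approach, Electron. J. Probab. 4 (1999), no. 3.
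\bibitem{BK} J. Bricmont, A. Kupiainen, High temperature expansions and dynamical systems, Commun. Math. Phys. 178 (1996), 703--732. Numbering as in arXiv:chao-dyn/9504015.
\bibitem{BS} L. A. Bunimovich, Ya. G. Sinai, Spacetime chaos in coupled map lattices, Nonlinearity 1 (1988), 491--516.
\bibitem{DGT} N. Ding, S. Gan, Y. Tong, SRB measures for $C^{1+\mathrm{Dini}}$ diffeomorphisms, arXiv:2607.13530.
\bibitem{FJ} A. Fan, Y. Jiang, On Ruelle--Perron--Frobenius operators I, II, Commun. Math. Phys. 223 (2001), 125--159.
\bibitem{Ga} P. G\'acs, Probabilistic cellular automata with Andrei Toom, arXiv:2306.13226.
\bibitem{GM} G. Gielis, R. S. MacKay, Coupled map lattices with phase transition, Nonlinearity 13 (2000), 867--888.
\bibitem{Go} J.-B. Gou\'er\'e, Subcritical regimes in the Poisson Boolean model of continuum percolation, Ann. Probab. 36 (2008), 1209--1220.
\bibitem{GH} C. Gupta, N. Haydn, Statistical properties of coupled expanding maps on a lattice with general infinite range couplings and H\"older densities, arXiv:1203.3992.
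\bibitem{JJ} E. J\"arvenp\"a\"a, M. J\"arvenp\"a\"a, On the definition of SRB-measures for coupled map lattices, Commun. Math. Phys. 220 (2001), 1--12.
\bibitem{JP} M. Jiang, Ya. B. Pesin, Equilibrium measures for coupled map lattices: existence, uniqueness and finite-dimensional approximations, Commun. Math. Phys. 193 (1998), 675--711.
\bibitem{JO} A. Johansson, A. \"Oberg, Square summability of variations of $g$-functions and uniqueness of $g$-measures, Math. Res. Lett. 10 (2003), 587--601.
\bibitem{Ka} M. Kac, On the distribution of values of sums of the type $\sum f(2^kt)$, Ann. of Math. 47 (1946), 33--49.
\bibitem{KK} G. Keller, M. K\"unzle, Transfer operators for coupled map lattices, Ergodic Theory Dynam. Systems 12 (1992), 297--318.
\bibitem{KL} G. Keller, C. Liverani, Uniqueness of the SRB measure for piecewise expanding weakly coupled map lattices in any dimension, Commun. Math. Phys. 262 (2006), 33--50.
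\bibitem{Ru} H. H. Rugh, Coupled maps and analytic function spaces, Ann. Sci. \'Ecole Norm. Sup. 35 (2002), 489--535.
\bibitem{SST} J. M. Swart, R. Szab\'o, C. Toninelli, Peierls bounds from Toom contours, arXiv:2202.10999.
\bibitem{To} A. L. Toom, Stable and attractive trajectories in multicomponent systems, in: Multicomponent Random Systems, Dekker, New York, 1980, 549--575.
\end{thebibliography}

\end{document}
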